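\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[A short proof of solid ergodicity]{A short proof of solid ergodicity for Gaussian actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short measure-theoretic proof of Boutonnet's theorem on solid ergodicity of Gaussian actions (Theorem A). It uses no von Neumann algebras and no mixing assumption. The main point is that a function with null fibres almost surely changes its value when its argument is perturbed by a Gaussian noise, however small. This yields Reiter functions for every subrelation that preserves such a function.
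\end{abstract}

\maketitle

\section{Introduction}

Chifan and Ioana \cite{CI} discovered that the subrelations of the orbit relation of a Bernoulli shift have a very restricted ergodic decomposition. For exact groups this also follows from earlier work of Ozawa \cite[Theorem 4.7]{Oz}. The property was named by Gaboriau \cite{Ga}.

\begin{defn}
A countable probability measure preserving (\emph{p.m.p.}) equivalence relation on $(X,\mu)$ is \emph{solidly ergodic} if each of its subrelations $\cR$ admits a finite or countable partition of $X$ into $\cR$-invariant measurable sets $X_0,X_1,\dots$ such that $\cR_{|X_0}$ is hyperfinite and $\cR_{|X_n}$ is strongly ergodic for $n \geq 1$.
\end{defn}

Bernoulli shifts with diffuse base are examples of Gaussian actions. Boutonnet \cite[Theorem A]{Bo} proved that the Gaussian action of a representation $\pi$ is solidly ergodic under two assumptions: a tensor power of $\pi$ is \emph{tempered}, that is, weakly contained in the regular representation; and $\pi$ is mixing relative to a family of amenable subgroups. Ding, Kunnawalkam Elayavalli and Peterson \cite[Theorem 1.2]{DKP} later removed the second assumption. The purpose of this article is to give a simple proof of the theorem in this stronger form.

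\begin{thma}[\cite{Bo,DKP}]
Let $\pi : \Gamma \to \mathcal O(H)$ be an orthogonal representation of a countable group on a separable real Hilbert space. If $\pi^{\otimes K}$ is tempered for some $K \geq 1$, then the orbit equivalence relation $\cR_\pi$ of the associated Gaussian action is solidly ergodic.
\end{thma}

Both earlier proofs are operator algebraic. The one in \cite{Bo} combines a spectral gap argument for bimodules, Popa's transversality and intertwining techniques, and a control of normalizers, in order to locate rigid subalgebras of the crossed product. The one in \cite{DKP} goes through a theory of proper proximality for von Neumann algebras and actions. More recently, probabilistic methods have been applied to Bernoulli shifts by Cs\'oka, Mester and Pete \cite{CMP} in special cases, and by Fr\k{a}czyk \cite{Fr} for exact groups.

Our proof uses only classical tools: the Wiener chaos decomposition, martingale convergence, basic properties of weak containment, and the theorems of Feldman--Moore and Connes--Feldman--Weiss. Theorems B and C of \cite{Bo}, which concern general subalgebras of crossed products, are not considered here.

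\subsection*{About the proof}
Suppose that a subrelation $\cR$ preserves a circle-valued function $\phi$ with null fibres. To each point $x$ we attach the unit vector
\[ z \mapsto \phi\big(\rho x + \sqrt{1-\rho^2}\,z\big)^k \]
of $L^2(X)$. When $\rho$ is close to $1$, these vectors are almost equivariant along $\cR$, uniformly in $k$. For a suitable $k$ they are also almost orthogonal to the constants, by a zero-one argument (Lemma \ref{noise}). Their $K$-th tensor powers thus lie close to a tempered representation, and this makes $\cR$ hyperfinite.

Several of these ideas are borrowed. The perturbation of $x$ is Popa's malleable deformation in its Gaussian form \cite{Fu,PS}, and the almost equivariance is the commutation estimate of his spectral gap argument \cite{Po}. The use of tensor powers comes from \cite{Si,Bo}. The reduction to functions with null fibres is part of \cite[Proposition 6]{CI}, and the tail maps of Section \ref{main} go back to Jones and Schmidt \cite{JS}. Lemma \ref{noise} is a qualitative form of the known difficulty of extracting common randomness from correlated sources \cite{Wi,BM}. What is new, to our knowledge, is that this lemma can replace the whole analysis of rigid subalgebras.

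\subsection*{Structure of the article}
Section 2 recalls Gaussian actions and proves a standard sufficient condition for hyperfiniteness. Section 3 contains the noise lemma and its application to subrelations of $\cR_\pi$. Theorem A is deduced in Section 4.

\section{Preliminaries}

\subsection{Terminology, notations and conventions}

Probability spaces are standard, all sets, maps and relations are Borel, and null sets are neglected. We write $\T$ for the unit circle, and call a map $\phi : Y \to \T$ \emph{diffuse} if all its fibres are null.

The $\cR$-class of $x$ is denoted $[x]_\cR$. A p.m.p.\ relation $\cR$ on $(Y,\nu)$ is \emph{strongly ergodic} if $\nu(A_j)(1-\nu(A_j)) \to 0$ for every asymptotically invariant sequence of sets $(A_j)$. The latter means that $\nu(sA_j \,\triangle\, A_j) \to 0$ for every $s$ in the full group of $\cR$.

\subsection{Tempered representations and hyperfiniteness}

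We use the Connes--Feldman--Weiss theorem in the following form; see \cite[Sections 9 and 10]{KM}.

\begin{thm}[Connes--Feldman--Weiss, \cite{CFW}]
\label{cfw}
Let $\cR$ be a countable p.m.p.\ equivalence relation. Suppose that $m^n_x$, $n \in \N$, are probability measures on $[x]_\cR$, depending on $x$ in a Borel way, and that for almost every $x$ we have $\Vert m^n_x - m^n_y \Vert_1 \to 0$ for all $y \in [x]_\cR$. Then $\cR$ is hyperfinite.
\end{thm}

Let $\lambda$ be the representation of $\Gamma$ on $\ell^2(\Gamma,\ell^2(\N))$ by left translations. A tempered unitary representation $\sigma$ has two standard properties (see \cite[Appendix F]{BHV} for background).
\begin{itemize}
\item[(T1)] For any representation $\sigma'$, every subrepresentation of $\sigma \otimes \sigma'$ is tempered.
\item[(T2)] Given unit vectors $v_1,\dots,v_m$, a finite set $F \subset \Gamma$ and $\varepsilon > 0$, there are unit vectors $w_1,\dots,w_m \in \ell^2(\Gamma,\ell^2(\N))$ with $\vert \langle \sigma(g)v_i,v_j \rangle - \langle \lambda(g)w_i,w_j \rangle \vert < \varepsilon$ for all $i,j$ and all $g \in F$.
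\end{itemize}
The first is Fell's absorption principle. The second follows by splitting $\sigma$ into cyclic subrepresentations and applying the definition of weak containment to each cyclic vector.

Now let $\cR$ be a subrelation of the orbit relation of a p.m.p.\ action $\Gamma \curvearrowright (X,\mu)$, which need not be free. For $g \in \Gamma$ put
\[ D_g = \lbrace x \in X \mid (x,gx) \in \cR \rbrace. \]

\begin{defn}
Let $\sigma$ be a unitary representation of $\Gamma$ on a separable Hilbert space $V$. A sequence of maps $\xi_n$ from $X$ to the unit sphere of $V$ is \emph{almost equivariant along $\cR$} if, for every $g \in \Gamma$,
\[ \Vert \sigma(g)\xi_n(x) - \xi_n(gx) \Vert \to 0 \quad \text{in measure on } D_g. \]
\end{defn}

Since $\Gamma$ preserves $\mu$, this property is unaffected by perturbations of $\xi_n$ that tend to $0$ in measure. It passes to tensor powers, because $\Vert v^{\otimes K} - w^{\otimes K} \Vert \leq K \Vert v - w \Vert$ for unit vectors $v,w$.

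\begin{lem}
\label{reiter}
If a tempered representation $\sigma$ admits a sequence $(\xi_n)$ that is almost equivariant along $\cR$, then $\cR$ is hyperfinite.
\end{lem}

\begin{proof}
Enumerate $\Gamma = \lbrace g_1,g_2,\dots \rbrace$. After a perturbation, each $\xi_n$ takes finitely many values. Replace these values by the vectors that (T2) provides for $F = \lbrace g_1,\dots,g_n \rbrace$ and $\varepsilon = 1/n$. Since $\Vert \sigma(g)v - w \Vert^2 = 2 - 2\operatorname{Re}\langle \sigma(g)v,w \rangle$ for unit vectors, the new sequence is still almost equivariant. So we may assume that $\sigma = \lambda$.

For $x \in X$ and $h \in \Gamma$, let $r_x(h)$ be the first term of the list $g_1h^{-1}x, g_2h^{-1}x, \dots$ that belongs to $[x]_\cR$. It exists because $x$ is in the list. Define a probability measure on $[x]_\cR$ by
\[ m^n_x = \sum_{h \in \Gamma} \Vert \xi_n(x)(h) \Vert^2 \, \delta_{r_x(h)}. \]
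The point $r_x(h)$ depends only on $h^{-1}x$ and $[x]_\cR$. Hence for $x \in D_g$ we have $r_{gx}(gh) = r_x(h)$, and the Cauchy--Schwarz inequality gives
\[ \Vert m^n_x - m^n_{gx} \Vert_1 \leq \sum_{h \in \Gamma} \Big\vert \Vert \xi_n(x)(h) \Vert^2 - \Vert \xi_n(gx)(gh) \Vert^2 \Big\vert \leq 2 \Vert \lambda(g)\xi_n(x) - \xi_n(gx) \Vert. \]
Along a subsequence, the right-hand side tends to $0$ almost everywhere on $D_g$, for every $g$. Theorem \ref{cfw} applies.
\end{proof}

\subsection{Gaussian actions}

From now on $\pi : \Gamma \to \mathcal O(H)$ is fixed. We assume that $H \neq 0$, as otherwise $X$ is a point and Theorem A is trivial. Choose an orthonormal basis $(e_j)_{j \in J}$ of $H$, with $J$ finite or $J = \N$, and let $\mu$ be the product of standard Gaussian measures on $X = \R^J$. For $v \in H$, the series $\hat v(x) = \sum_j \langle v,e_j \rangle x_j$ converges almost everywhere. The \emph{Gaussian action} is the p.m.p.\ action on $(X,\mu)$ determined by $\hat v(g^{-1}x) = \widehat{\pi(g)v}(x)$. Let $\kappa(g)f = f \circ g^{-1}$ be its Koopman representation on $L^2(X)$, and $\kappa_0$ the restriction of $\kappa$ to $L^2(X) \ominus \C$.

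For $0 \leq \rho < 1$ and $x,z \in X$, put
\[ \theta_\rho(x,z) = \rho x + \sqrt{1-\rho^2}\, z. \]
This map sends $\mu \otimes \mu$ to $\mu$. Each $\hat v$ is linear on the subspace where its series converges, so
\[ \tag{2.a} \theta_\rho(gx,gz) = g\,\theta_\rho(x,z) \quad \text{for almost every } (x,z). \]
Let $\mu_\rho$ be the law of the pair $(x,y) = (x,\theta_\rho(x,z))$ under $\mu \otimes \mu$. Both of its marginals are $\mu$, and $\mu_0 = \mu \otimes \mu$. Under $\mu_\rho$ the pairs $(x_j,y_j)$ are independent and identically distributed, and they have a density on $\R^2$ because $\rho < 1$. The Ornstein--Uhlenbeck operator $T_\rho$ on $L^2(X)$ is given by
\[ T_\rho f(x) = \int f(\theta_\rho(x,z)) \, d\mu(z), \qquad \text{so that} \qquad \langle f_1, T_\rho f_2 \rangle = \int f_1(x)\overline{f_2(y)} \, d\mu_\rho(x,y). \]

The Wiener chaos decomposition and Mehler's formula \cite[Chapters 2--4]{Ja} identify $L^2(X)$ with the sum $\bigoplus_{d \geq 0} H_\C^{\odot d}$ of symmetric tensor powers. On the $d$-th summand, $\kappa$ acts as $\pi^{\odot d}$ and $T_\rho$ as the scalar $\rho^d$. In particular,
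\[ \tag{2.b} \Vert T_\rho - T_0 \Vert \leq \rho, \qquad T_\rho^*T_\rho = T_{\rho^2}, \qquad T_\rho \to \mathrm{id} \text{ strongly as } \rho \to 1. \]
Moreover, $\kappa_0$ is contained in $\pi \otimes \bigoplus_{d \geq 0} \pi^{\otimes d}$. So (T1) shows that
\[ \tag{2.c} \text{if } \pi^{\otimes K} \text{ is tempered, then so is } \kappa_0^{\otimes K}. \]

\section{A hyperfiniteness criterion for subrelations}

\subsection{Diffuse maps are sensitive to noise}

The following lemma does not involve the group.

\begin{lem}
\label{noise}
Let $\phi : X \to \T$ be diffuse and let $0 \leq \rho < 1$. Then $\phi(x) \neq \phi(y)$ for $\mu_\rho$-almost every $(x,y)$. Consequently, the powers $\phi^k$ of $\phi$ satisfy $\inf_{k \geq 1} \Vert T_\rho(\phi^k) \Vert_2 = 0$.
\end{lem}

\begin{proof}
For $t \in \T$, the averages $\frac1N \sum_{k=1}^N t^k$ tend to $1$ if $t = 1$ and to $0$ otherwise. By dominated convergence, any two maps $f_1,f_2 : X \to \T$ therefore satisfy
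\[ \tag{3.a} \mu_\rho \lbrace f_1(x) = f_2(y) \rbrace = \lim_{N \to \infty} \frac1N \sum_{k=1}^N \langle f_1^k, T_\rho(f_2^k) \rangle. \]
Compare this with the same formula for $\rho = 0$. Since $\Vert T_\rho - T_0 \Vert \leq \rho$, we get
\[ \tag{3.b} \mu_\rho \lbrace f_1(x) = f_2(y) \rbrace \leq \mu_0 \lbrace f_1(x) = f_2(y) \rbrace + \rho. \]

Put $E = \lbrace (x,y) \mid \phi(x) = \phi(y) \rbrace$. As $\phi$ is diffuse, $\mu_0(E) = 0$. If $J$ is finite, then $\mu_\rho$ has a density, so $\mu_\rho(E) = 0$ as well.

Suppose that $J = \N$, and fix $l \geq 1$. Split off the first $l$ coordinates to identify $X$ with $\R^l \times X$. For $a,b \in \R^l$ consider the section
\[ E_{a,b} = \lbrace (x',y') \in X \times X \mid \phi(a,x') = \phi(b,y') \rbrace. \]
By Fubini's theorem, $\mu_0(E_{a,b}) = 0$ for Lebesgue-almost every $(a,b)$. For these $(a,b)$, inequality (3.b) gives $\mu_\rho(E_{a,b}) \leq \rho$. Under $\mu_\rho$, the first $l$ pairs of coordinates have a density and are independent of the remaining ones, whose law is again $\mu_\rho$. Hence
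\[ \mu_\rho(E \mid x_1,y_1,\dots,x_l,y_l) \leq \rho \quad \mu_\rho\text{-almost surely.} \]
Let $l \to \infty$. By martingale convergence, $1_E \leq \rho < 1$ almost surely, which means that $\mu_\rho(E) = 0$.

Finally, apply this result and (3.a) with $\rho^2$ in place of $\rho$. Since $T_{\rho^2} = T_\rho^*T_\rho$, we obtain $\frac1N \sum_{k=1}^N \Vert T_\rho(\phi^k) \Vert_2^2 \to \mu_{\rho^2}(E) = 0$.
\end{proof}

\begin{rem}
The lemma can also be derived from Nelson's hypercontractive inequality \cite{Ne}, which gives $\mu_\rho(B \times B) \leq \mu(B)^{2/(1+\rho)}$ for every set $B$. We do not need this deeper estimate.
\end{rem}

\subsection{Subrelations that eventually preserve diffuse maps}

\begin{prop}
\label{criterion}
Assume that $\pi^{\otimes K}$ is tempered. Let $Y \subset X$ and let $\cR$ be a subrelation of the restriction of $\cR_\pi$ to $Y$. Suppose that there are diffuse maps $\phi_n : Y \to \T$ such that, for almost every $x \in Y$ and every $y \in [x]_\cR$, we have $\phi_n(x) = \phi_n(y)$ for all large $n$. Then $\cR$ is hyperfinite.
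\end{prop}

\begin{proof}
On $X \setminus Y$, extend $\cR$ by the equality relation and each $\phi_n$ by an injection into $\T$. Since $\mu$ has no atoms, this reduces the proof to the case $Y = X$.

Take $\rho_n = 1 - 1/n$. By Lemma \ref{noise}, some power $u_n$ of $\phi_n$ satisfies $\Vert T_{\rho_n}u_n \Vert_2 \leq 1/n$. For $x \in X$, define a unit vector $\zeta_n(x) \in L^2(X)$ by
\[ \zeta_n(x)(z) = u_n(\theta_{\rho_n}(x,z)). \]

We first check that $(\zeta_n)$ is almost equivariant along $\cR$. Fix $g \in \Gamma$ and write $y = \theta_{\rho_n}(x,z)$. At the point $gz$, the function $\kappa(g)\zeta_n(x)$ takes the value $u_n(y)$. By (2.a), the function $\zeta_n(gx)$ takes the value $u_n(gy)$ there. Therefore
\begin{align*}
\int_{D_g} \Vert \kappa(g)\zeta_n(x) - \zeta_n(gx) \Vert_2^2 \, d\mu(x)
& = \int_{D_g \times X} \vert u_n(y) - u_n(gy) \vert^2 \, d\mu_{\rho_n}(x,y) \\
& \leq 4 \langle 1_{D_g}, T_{\rho_n} 1_{X \setminus D_g} \rangle + 4\mu \lbrace y \in D_g \mid \phi_n(y) \neq \phi_n(gy) \rbrace,
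\end{align*}
where the two terms account for $y \notin D_g$ and $y \in D_g$ respectively. The first tends to $0$ by (2.b), and the second by the assumption on $(\phi_n)$.

Next, $\langle \zeta_n(x),1 \rangle = T_{\rho_n}u_n(x)$ tends to $0$ in measure. Let $\eta_n(x)$ be the normalized projection of $\zeta_n(x)$ onto $L^2(X) \ominus \C$, or a fixed unit vector of that space if the projection vanishes. Then $\Vert \eta_n - \zeta_n \Vert_2 \to 0$ in measure. Hence $(\eta_n)$ is almost equivariant along $\cR$ for $\kappa_0$, and so is $(\eta_n^{\otimes K})$ for $\kappa_0^{\otimes K}$. This representation is tempered by (2.c), and Lemma \ref{reiter} concludes the proof.
\end{proof}

\section{Proof of the main result}
\label{main}

\begin{proof}[Proof of Theorem A]
Let $\cR$ be a subrelation of $\cR_\pi$.

\medskip
{\sc Step 1.} Construction of the partition.

The $\cR$-invariant sets on which $\cR$ is hyperfinite are stable under countable unions, so one of them, $X_0$, has maximal measure. Thus $\cR$ is not hyperfinite on any invariant subset of $X \setminus X_0$ of positive measure.

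The measure algebra of invariant subsets of $X \setminus X_0$ splits into at most countably many atoms $X_1,X_2,\dots$ and a non-atomic part, supported on an invariant set $Y$. If $\mu(Y) > 0$, then there is an $\cR$-invariant map $\phi : Y \to \T$ with uniform distribution. Proposition \ref{criterion}, applied with $\phi_n = \phi$, shows that $\cR_{|Y}$ is hyperfinite, a contradiction. So $Y$ is null, and we add it to $X_0$.

\medskip
{\sc Step 2.} For $n \geq 1$, the ergodic relation $\cR_{|X_n}$ is strongly ergodic.

Let $\nu$ be the normalized restriction of $\mu$ to $X_n$. If the claim fails, there is an asymptotically invariant sequence of sets $A_j \subset X_n$ with $\nu(A_j) \to c \in (0,1)$. By \cite{FM}, $\cR_{|X_n}$ is the orbit relation of a countable subgroup $G$ of its full group. After passing to a subsequence, we may assume that
\[ \tag{4.a} \sum_j \nu(sA_j \,\triangle\, A_j) < \infty \quad \text{for all } s \in G, \]
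and that $1_{A_j}$ converges weakly in $L^2(X_n,\nu)$. The limit is $G$-invariant, so by ergodicity it is the constant $c$.

Fix an injection $\iota : \lbrace 0,1 \rbrace^\N \to \T$, and define $\phi_m : X_n \to \T$ by
\[ \phi_m(x) = \iota\big(1_{A_m}(x), 1_{A_{m+1}}(x), \dots \big). \]
If $B$ is a fibre of $\phi_m$, then $\nu(A_j \cap B) \in \lbrace 0,\nu(B) \rbrace$ for all $j \geq m$, while $\nu(A_j \cap B) \to c\,\nu(B)$. This forces $\nu(B) = 0$, so $\phi_m$ is diffuse. By (4.a) and the Borel--Cantelli lemma, for almost every $x$ and every $s \in G$ we have $\phi_m(sx) = \phi_m(x)$ for all large $m$. Proposition \ref{criterion} now shows that $\cR_{|X_n}$ is hyperfinite, contrary to the choice of $X_0$.
\end{proof}

\end{document}
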